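\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\bf A}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Low}{{\bf L}}
\newcommand{\gauss}[2]{\binom{#1}{#2}_{q}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf The Parallel Constructions of Subspace Codes by Pigeonhole and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, He, Weng and Xu obtained two lower bounds on the size $\A_q(n,d,k)$ of constant dimension subspace codes by placing subsets of maximum rank-distance (MRD) codes in several blocks. The known proofs compare two codewords and split into cases according to their types. We prove both theorems in full by recovering a single codeword from a few of its vectors. For the construction with an arbitrary number of blocks the proof takes a few lines and uses only the pigeonhole principle and Lagrange interpolation. We also count the codewords by one alternating sum, so that the numerical bounds follow without quoting the Delsarte Theorem.
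\end{abstract}

\section{Introduction}

In the approach of Koetter and Kschischang \cite{KK} to random network coding, the messages are subspaces. An $(n,M,d,k)_q$ constant dimension code (CDC) consists of $M$ subspaces of dimension $k$ in $\F_q^n$, any two of which have distance $2k-2\dim(U\cap V)\geq d$. The largest possible $M$ is denoted by $\A_q(n,d,k)$. A survey of the bounds on this number is given in \cite{Kurz}.

Many of the lower bounds start from MRD codes. For $0\leq t<n$ let $\Q_{q,n,t}$ be the set of the $q^{n(t+1)}$ polynomials
$$a_0x+a_1x^q+\cdots+a_tx^{q^t},\qquad a_i\in\F_{q^n}.$$
As $\F_q$-linear maps of $\F_{q^n}$ they form the MRD code of Delsarte and Gabidulin \cite{Delsarte,Gabidulin}. Let $A_i(\Q_{q,n,t})$ be the number of its members of rank $i$. Let $\Low_{q,n,t}$ be the set of its members of rank at most $t$, that is, those which take at most $q^t$ values.

Chen, He, Weng and Xu \cite{CHWX} used these maps of low rank in two ways. Their first theorem joins two linkage codes into one CDC. Their second theorem joins $s+1$ lifted MRD codes, after discarding some codewords, and gives
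\begin{equation}\label{main}
\A_q((s+1)n,2(n-t),n)\geq\sum_{j=0}^s q^{(s-j)n(t+1)}\Big(\sum_{i=n-t}^tA_i(\Q_{q,n,t})\Big)^j
\end{equation}
for $n\leq 2t<2n$.

In this paper we give short proofs of both theorems, which keep their original numbers 3.1 and 4.1. The idea for (\ref{main}) is as follows. Write $q^t+1$ vectors of a codeword as the rows of a table over $\F_{q^n}$, with one column for each block. The identity block is the first column without a repeated entry, and the other columns are then tables of values of polynomials of degree at most $q^t$. So the table determines the codeword. This one observation gives the distance within each family, the distance between the families and the distinctness of the codewords.

Section 3 treats the parallel linkage construction. Section 4 proves (\ref{main}) and can be read directly after Section 2.1.

\section{Known results}

\subsection{Lifted MRD code}

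We use two standard facts. The first is Lagrange interpolation.

\medskip
\noindent{\bf (I)} {\em A polynomial of degree at most $q^t$ over a field is determined by its values at any $q^t+1$ points.}

\medskip
\noindent The second restates the definition of a CDC.

\medskip
\noindent{\bf (R)} {\em Let $0\leq t<k$ and let $W_\lambda$, $\lambda\in\Lambda$, be $k$-dimensional subspaces of one $\F_q$-space. If any $q^t+1$ different vectors of $W_\lambda$ determine $\lambda$, then the $W_\lambda$ form a CDC with $|\Lambda|$ codewords and distance at least $2(k-t)$.}

\medskip
\noindent Indeed, subspaces with different indices then share at most $q^t$ vectors, so their intersection has dimension at most $t<k$.

For example, let $t<k\leq m$ and fix a $k$-dimensional subspace $X$ of $\F_{q^m}$. By (I) and (R) the graphs $\{(x,f(x)):x\in X\}$, $f\in\Q_{q,m,t}$, form a $(k+m,q^{m(t+1)},2(k-t),k)_q$ CDC. This is the lifted MRD code of \cite{KK,Silva}. In suitable coordinates its codewords have generator matrices of the form $(I_k,A)$.

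\subsection{Delsarte Theorem}

Theorem 5.6 of \cite{Delsarte} expresses each $A_i(\Q_{q,n,t})$ as an alternating sum of Gaussian coefficients $\gauss{n}{k}$, the numbers of $k$-dimensional subspaces of $\F_q^n$. Its role in \cite{CHWX} is to evaluate the bounds, and it produces a double sum for $|\Low_{q,n,t}|$. We do not use it. For the evaluation in Section 4.2 we need only the $q$-Pascal rule and a special case of the $q$-binomial theorem:
\begin{equation}\label{qid}
\gauss{w+1}{j}-\gauss{w}{j}=q^{w+1-j}\gauss{w}{j-1},\qquad
\sum_{i=0}^m(-1)^iq^{\binom i2}\gauss{m}{i}=\begin{cases}1,&m=0,\\0,&m>0.\end{cases}
\end{equation}

\subsection{Previous constructions and proofs}

The linkage construction is due to Gluesing-Luerssen and Troha \cite{Gluesing} and, independently, to Silberstein and Trautmann \cite{ST}. The case $s=1$ of (\ref{main}) is due to Xu and Chen \cite{XuChen}.

The earlier proofs are not long, but they all distinguish types of pairs of codewords. In \cite{CHWX} two codewords of the same family are handled by the lifting or linkage argument. Codewords of different families are handled separately, through the kernel of a matrix $I_n-AB$ or through the image of a block of low rank. The second of these arguments is the closest to ours and rests on the same property of that block. Cossidente, Kurz, Marino and Pavese \cite[Lemma 4.1]{Cossidente} give a common generalization of the two constructions. Their proof has three cases and uses the pivot vector lemma of Etzion and Silberstein \cite{ES}. Heinlein's generalization \cite{Heinlein} also has three cases, treated by ranks of block matrices and pivot vectors. Liu, Chang and Feng \cite{LCF} treat two families by row reduction of block matrices.

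The codes below are those of \cite{CHWX}, except that we admit the zero map and drop the conditions $d\leq k$ and $2t\geq n$. These small extensions are already in \cite{Cossidente,Heinlein}. Recovering a codeword by interpolation goes back to \cite{KK}. Identifying first the family and then the codeword within it is the pattern of the decoders in \cite{ES} and \cite[Section 4]{Gluesing}. Our contribution is to carry out this recovery for the parallel codes by a test for repeated entries, and to let it replace the analysis of pairs.

\section{Parallel linkage construction}

\subsection{General construction}

Write $\im(U)$ for the row space of a matrix $U$. As in \cite{Gluesing}, an SC-representation of a CDC is a choice of one generator matrix for each codeword. A set of matrices has rank distance $e$ if the difference of any two of them has rank at least $e$.

\medskip
\noindent{\bf Theorem 3.1 (Parallel linkage construction \cite{CHWX}).} {\em Let $1\leq d\leq 2k$. Let ${\bf U}$ and ${\bf V}$ be SC-representations of a $(k+n,N_1,d,k)_q$ and a $(k+n,N_2,d,k)_q$ CDC, where the first $k$ columns of every $U\in{\bf U}$ are independent. Let $\Q_1$ and $\Q_2$ be sets of $N_3$ and $N_4$ matrices of size $k\times k$, each set of rank distance $d/2$, where all members of $\Q_2$ have rank at most $k-d/2$. Then the subspaces
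$$\im(U,Q)\quad(U\in{\bf U},\ Q\in\Q_1),\qquad \im(Q,V)\quad(Q\in\Q_2,\ V\in{\bf V})$$
form a $(2k+n,N_1N_3+N_2N_4,d,k)_q$ CDC.}

\medskip
\noindent{\bf Proof.} Put $t=\lfloor k-d/2\rfloor$ and take $q^t+1$ different vectors of one of these $k$-dimensional subspaces. Their initial segments of length $k$ are all different in the first family. In the second family two of them agree, since $xQ$ takes at most $q^t$ values. So the vectors determine the family.

We can therefore split each vector into its parts $xG$ and $xQ$, where $G$ stands for $U$ or $V$. The $q^t+1$ different vectors $xG$ determine $G$, because two codewords of a CDC of distance $d$ share at most $q^t$ vectors. Hence they determine the arguments $x$. The values $xQ$ at these arguments determine $Q$, because two matrices at rank distance at least $d/2$ agree on at most $q^t$ vectors. Now (R) applies. \hfill$\Box$

\subsection{A lower bound from parallel linkage}

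\noindent{\bf Corollary 3.1 (\cite{CHWX}).} {\em Let $h\geq0$, let $d$ be even with $2\leq d\leq 2k$, and put $t=k-d/2$. Then
$$\A_q(3k+h,d,k)\geq q^{(2k+h)(t+1)}+|\Low_{q,k,t}|\,\A_q(2k+h,d,k).$$}

\noindent{\bf Proof.} Apply Theorem 3.1 with $n=k+h$. Let ${\bf U}$ represent the lifted MRD code of Section 2.1 with $m=k+h$, and let ${\bf V}$ represent an optimal CDC. Take $\Q_1=\Q_{q,k,t}$ and $\Q_2=\Low_{q,k,t}$, which have rank distance $k-t$ by (I). \hfill$\Box$

\section{Parallel construction in an arbitrary number of blocks}

Throughout this section $0\leq t<n$, and we write $\Q=\Q_{q,n,t}$ and $\Low=\Low_{q,n,t}$.

\subsection{General construction}

\noindent{\bf Theorem 4.1 (Parallel MRD construction \cite{CHWX}).} {\em For every $s\geq1$,
$$\A_q((s+1)n,2(n-t),n)\geq\sum_{j=0}^s q^{(s-j)n(t+1)}\,|\Low|^j.$$
In particular (\ref{main}) holds, since $|\Low|=\sum_{i=0}^tA_i(\Q)$.}

\medskip
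\noindent{\bf Proof.} For $0\leq j\leq s$ and $f=(f_0,\ldots,f_s)\in\Low^j\times\{x\}\times\Q^{s-j}$ put
$$W_{j,f}=\{(f_0(x),\ldots,f_s(x)):x\in\F_{q^n}\}\subset\F_{q^n}^{\,s+1}.$$
This $\F_q$-subspace has dimension $n$ because $f_j(x)=x$. The sum in the theorem is the number of pairs $(j,f)$.

Write any $q^t+1$ different vectors of $W_{j,f}$ as the rows of a table with columns $0,\ldots,s$. Column $j$ lists their arguments $x$, so it has no repeated entry. Every earlier column has one, since a member of $\Low$ takes at most $q^t$ values. Thus $j$ is the first column without repetition. The table now gives each $f_i$ at $q^t+1$ known points, so it determines $f$ by (I). The theorem follows from (R). \hfill$\Box$

\medskip
\noindent{\bf Remark.} The argument also proves \cite[Lemma 4.1]{Cossidente}, where the blocks may have different widths, block $j$ is a generator matrix from a CDC, and the other blocks come from arbitrary rank-metric codes. Column $j$ is still the first without repetition, and the recovery is completed as in the second paragraph of the proof of Theorem 3.1.

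\subsection{Explicit lower bounds}

Both theorems are now proved. To turn them into numbers it remains to find $|\Low|$. We use the double count familiar from the elementary proofs of the Delsarte Theorem (see \cite{GR}), weighted by a $q$-analogue of the classical inclusion--exclusion formula for ``at least $\delta$ events''.

\medskip
\noindent{\bf Proposition 4.1.} {\em Put $\delta=n-t$ and $c_j=(-1)^{j-\delta}q^{\binom{j-\delta+1}{2}}\gauss{j-1}{\delta-1}$ for $j\geq\delta$. Then
$$|\Low|=1+\sum_{j=\delta}^{t}c_j\gauss{n}{j}\big(q^{n(t+1-j)}-1\big).$$}

\noindent{\bf Proof.} By (I), restriction to a $(t+1)$-dimensional subspace $K$ of $\F_{q^n}$ is injective on $\Q$. There are exactly $|\Q|$ linear maps from $K$ to $\F_{q^n}$, so all of them occur. Hence $q^{n(t+1-j)}-1$ nonzero members of $\Q$ vanish on a given subspace of dimension $j\leq t$. A nonzero member has a kernel of dimension at most $t$, so the sum in the statement equals
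$$\sum_{0\neq f\in\Q}S(\dim\ker f),\qquad\mbox{where}\quad S(w)=\sum_{j\geq\delta}c_j\gauss{w}{j}.$$
Clearly $S(w)=0$ for $w<\delta$. For $m=w-\delta+1\geq0$, the $q$-Pascal rule and the identity $\gauss{j-1}{\delta-1}\gauss{w}{j-1}=\gauss{w}{\delta-1}\gauss{m}{j-\delta}$ give
$$S(w+1)-S(w)=q^m\gauss{w}{\delta-1}\sum_{i=0}^m(-1)^iq^{\binom i2}\gauss{m}{i}.$$
By (\ref{qid}) this is $1$ for $w=\delta-1$ and $0$ for larger $w$. Thus $S(w)=1$ for all $w\geq\delta$, and the sum counts the nonzero $f$ of rank at most $n-\delta=t$. \hfill$\Box$

\medskip
In the case $n=2k$, $t=k$ the sum has one term, and we obtain the following bound. It contains Corollaries 4.4 and 4.6 of \cite{CHWX}.

\medskip
\noindent{\bf Corollary 4.1.} {\em For all $k,s\geq1$,
$$\A_q(2k(s+1),2k,2k)\geq\sum_{j=0}^sq^{2k(k+1)(s-j)}\Big(1+(q^{2k}-1)\gauss{2k}{k}\Big)^j.$$}

For an example with two terms take $q=2$, $n=7$, $t=4$. Then
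$$|\Low|=1+11811\cdot16383-14\cdot11811\cdot127=172499656,$$
and $\A_2(14,6,7)\geq2^{35}+|\Low|=34532238024$. This is the entry in Table 2 of \cite{CHWX}, increased by one for the zero map.

\section{Conclusion}

In both parallel constructions any $q^t+1$ vectors of a codeword determine it. A test for repeated entries identifies the family, and the values in each block identify the rest. For an arbitrary number of blocks this gives a proof with no case distinction, no matrix computation and no separate lifting or pivot vector lemma. The same interpolation fact yields the number of codewords as a single alternating sum.

\end{document}
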